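# A $d^{3/4}$ Lower Bound for No-U-Turn Samplers on Strongly Log-Concave Targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gradient cost of multinomial and biased-progressive No-U-Turn Samplers (NUTS) on strongly log-concave targets with a Frobenius-Lipschitz Hessian. On the standard Gaussian, these samplers need $\widetilde O(d^{1/4})$ gradient evaluations at a suitable step size. We show that this rate does not extend to the whole class. We construct targets with condition number $O(\log^2d)$ on which, for every fixed or randomized step size and every orbit cap of at least $d$ points, mixing from a 2-warm start takes
$$\widetilde\Omega(d^{3/4})$$
gradient evaluations. Fixed-length Hamiltonian Monte Carlo needs $\widetilde O(d^{1/4})$ on the same targets, and MALA needs $\widetilde O(d^{3/7})$. The cause is that, with high probability, trajectories contain no U-turn up to time $\widetilde\Omega(\sqrt d)$ at the usual step sizes. For NUTS with exact flow, this already happens at a bounded condition number, and the exponent $1/2$ is optimal among products of low-dimensional factors. In particular, strong log-concavity does not imply profile separation at any step size.

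## 1 Introduction

Hamiltonian Monte Carlo (HMC) moves along numerical Hamiltonian trajectories, and its user must choose their length. The No-U-Turn Sampler of Hoffman and Gelman (2014) makes this choice automatically: it doubles the trajectory until an endpoint velocity points back toward the other end. The algorithm rests on the expectation that, in a well-conditioned potential well, this happens after about one oscillation.

The existing theory supports that expectation. For the standard Gaussian, Bou-Rabee and Oberdörster (2024) prove a $\widetilde O(d^{1/4})$ gradient bound for nonresonant step sizes, and Gruffaz et al. (2026) treat biased-progressive selection. Balasubramanian (2026) extends the analysis to strongly log-concave targets under a hypothesis called *profile separation*. These results leave a basic question open:

> On every well-conditioned, smooth, strongly log-concave target, is there a step size at which the U-turn rule gives the $d^{1/4}$ complexity of well-tuned HMC?

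We show that the answer is no.

**The stationary U-turn profile.** For the exact flow $(X_t,V_t)$ in equilibrium, the mean U-turn diagnostic is
$$u(t)=\mathbb E\big[V_t^\top(X_t-X_0)\big]=\tfrac12\tfrac{d}{dt}\,\mathbb E|X_t-X_0|^2 .$$
Profile separation requires, among other things, that $u$ be negative at a dyadic duration $t\le S/\sqrt m$. Here $m$ is the convexity constant and $S$ is a fixed horizon. For Gaussians and for i.i.d. products of one-dimensional laws, $u$ becomes negative before time $2\pi/\sqrt m$, because the position has no nonzero frequency below $\sqrt m$ (Balasubramanian, 2026, Corollary 8.2 and Theorem 9.1).

In two dimensions, nonlinearity lets the position beat at an arbitrarily small frequency. We combine such beats at all scales so that
$$u(t)\ \gtrsim\ \frac{d}{t\log d}\qquad\text{for }1\le t\lesssim \frac{\sqrt d}{\log d}.$$
This is nearly the slowest decay possible, since $\int_0^Tu\le 2d/m$ for all $T$. The diagnostics fluctuate by about $\sqrt d$, so they stay positive until time about $\sqrt d$. At step size $d^{-1/4}$, one transition then costs about $d^{3/4}$ gradients.

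### 1.1 Contributions

1. *A lower bound for every step size.* Theorem 3.1 gives targets with $\kappa=O(\log^2d)$ on which leapfrog NUTS needs $\widetilde\Omega(d^{3/4})$ gradients. It covers both selectors and any distribution of step sizes.

2. *Failure of profile separation.* Theorem 3.2 gives targets with bounded condition number whose profile is positive up to time $c\sqrt d/\log d$. Exact-flow NUTS on them has orbits of duration $\widetilde\Omega(\sqrt d)$ at every step size, unless the cap intervenes.

3. *A matching upper bound.* Theorem 3.3 shows that, for every well-conditioned product of bounded-dimensional factors, some step size stops exact-flow NUTS by time $O(\sqrt d)$ with probability at least $1/3$.

**Relation to existing proof techniques.** The spectral representation of $u$ and the argument for very short intervals are from Balasubramanian (2026). Deducing the stopping behavior from concentration of the diagnostics is due to Bou-Rabee and Oberdörster (2024) and Oberdörster (2025).

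Our planar factor is the solvable potential of Tremblay, Turbiner and Winternitz (2010). Its Hamiltonian is known to be linear in the actions (Hakobyan et al., 2011). The positive kernel in Section 5 is a case of Askey's (1973) theorem on truncated powers. Backward error analysis and linear error growth for integrable systems are classical (Hairer, Lubich and Wanner, 2006).

The new steps are the slow mode of a strongly convex potential, the mixture that makes the profile positive, and an integration by parts in the step size. The last controls the mean leapfrog diagnostics up to time almost $h^{-2}$.

### 1.2 Related work

Two failures of the U-turn rule are known for Gaussians. At resonant step sizes it can miss every U-turn (Bou-Rabee and Oberdörster, 2024). The usual remedy is to randomize the step size (Bou-Rabee et al., 2025). On some two-scale Gaussians it can also stop too early, which prevents acceleration in $\kappa$ (Oberdörster, 2025). Both results concern particular sets of step sizes. The failure found here concerns the dimension, and no choice or randomization of the step size removes it.

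Non-adaptive methods attain $d^{1/4}$ throughout the class we consider. From a warm start and for bounded Hessian regularity constant, Chen, Gatmiry and Jiang (2023) prove $\widetilde O(\kappa d^{1/4})$ for Metropolized HMC and $\widetilde O(\kappa d^{3/7})$ for MALA. Oberdörster (2026) obtains $d^{1/4}$ together with acceleration in $\kappa$ for a Metropolized kinetic Langevin method. We know of no earlier lower bound for NUTS in this class that exceeds $d^{1/4}$ polynomially and holds for all step sizes.

### 1.3 Organization

Section 2 defines the samplers and Section 3 states the theorems. Sections 4 and 5 construct the targets. Section 6 compares leapfrog with the exact flow. Sections 7 and 8 prove the lower bounds, and Section 9 proves the upper bound.

## 2 The dynamic NUTS orbit

### 2.1 Hamiltonian dynamics and leapfrog integration

Let $\pi\propto e^{-U}$ on $\mathbb R^d$, let $H(x,v)=U(x)+|v|^2/2$, and let $\bar\pi\propto e^{-H}$. Write $\varphi_t$ for the Hamiltonian flow. The leapfrog map $\Phi_h(x,v)=(x',v')$ is given by
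$$v_{1/2}=v-\tfrac h2\nabla U(x),\qquad x'=x+hv_{1/2},\qquad v'=v_{1/2}-\tfrac h2\nabla U(x').$$
It preserves volume, and $\Phi_h^{-1}=\mathsf S\Phi_h\mathsf S$ with $\mathsf S(x,v)=(x,-v)$.

Put $(x_j,v_j)=\Phi_h^j(x,v)$ and $H_j=H(x_j,v_j)$. For integers $a<b$, the endpoint diagnostics are
$$D^-_{a,b}=v_a^\top(x_b-x_a),\qquad D^+_{a,b}=v_b^\top(x_b-x_a).$$
The interval $[a:b]$ *turns* if one of them is negative. Singletons never turn.

### 2.2 Random doubling and state selection

Fix a cap $K_{\rm cap}\ge2$ that is a power of two. A transition from $x$ draws $v\sim N(0,I_d)$ and sets $I=\{0\}$. While $|I|<K_{\rm cap}$ and $I$ does not turn, it repeats the following:

- Choose by a fair coin one of the two adjacent intervals $N$ of size $|I|$.
- If $N$, or an interval obtained from $N$ by repeated halving, turns, then stop. Otherwise replace $I$ by $I\cup N$.

Let $\mathcal Z(I)=\sum_{j\in I}e^{-H_j}$. *Multinomial* selection picks $j\in I$ with probability $e^{-H_j}/\mathcal Z(I)$. *Biased-progressive* selection starts with the candidate $0$. At each accepted doubling, it replaces the candidate with probability $1\wedge\mathcal Z(N)/\mathcal Z(I)$ by a multinomial draw from $N$. The next state is $x_j$.

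Both kernels are $\pi$-reversible (Durmus et al., 2023; Balasubramanian, 2026, Section 4). Since $0\in I$ at every stage, the probability $p_j(x,v)$ that index $j$ is selected satisfies, for both,
$$p_j(x,v)\le \min\{1,e^{H_0-H_j}\}\le e^{(H_0-H_j)/2}. \tag{2.1}$$
A transition uses at least $|I|-1\ge|I|/2$ gradient evaluations. *Exact-flow NUTS* (Oberdörster, 2025) is the same procedure with $\varphi_h$ in place of $\Phi_h$.

**Definition 2.1.** A trajectory is *turn-free up to time $T$* if $D^-_{a,b}>0$ and $D^+_{a,b}>0$ for all integers $-T/h\le a<b\le T/h$.

On such a trajectory, every doubling to a size of at most $\min\{K_{\rm cap},T/h\}$ is accepted. Hence, for all coin tosses,
$$|I|\ge\min\{K_{\rm cap},\,T/(2h)\}. \tag{2.2}$$

### 2.3 The spectral measure

The maps $f\mapsto f\circ\varphi_t$ form a unitary group on $L^2(\bar\pi)$. Let $\nu$ be the sum of the spectral measures of the centered position coordinates, folded onto $[0,\infty)$. If $\nabla^2U\succeq mI$, then
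$$u(t)=\int\omega\sin(\omega t)\,\nu(d\omega),\qquad \int\omega^2\,d\nu=d,\qquad \nu([0,\infty))=\operatorname{tr}\operatorname{Cov}_\pi\le \frac dm , \tag{2.3}$$
and $u(t)$ is the mean of either exact-flow diagnostic over an interval of duration $t$ (Balasubramanian, 2026, Lemma 7.1 and Theorem 8.1). In particular $|u'|\le d$.

Suppose that $e\circ\varphi_t=e^{-i\omega t}e$ with $\omega>0$ and $\|e\|_{L^2}\le1$. The spectral theorem then gives
$$\nu(\{\omega\})\ge\big|\mathbb E_{\bar\pi}[x_1\bar e]\big|^2, \tag{2.4}$$
where $x_1$ here denotes the first position coordinate.

## 3 The main theorems

We consider potentials satisfying
$$mI\preceq\nabla^2U\preceq LI,\qquad \|\nabla^2U(x)-\nabla^2U(y)\|_{\rm F}\le\gamma L^{3/2}|x-y|, \tag{3.1}$$
and write $\kappa=L/m$. A law is *$M$-warm* if it is at most $M\pi$.

The letters $c,C$ denote positive universal constants. We write $f=O^*(g)$ if $|f|\le C(\log d)^Cg$. In the first two theorems, $d$ is any sufficiently large multiple of three.

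**Theorem 3.1 (Leapfrog NUTS).** *There is a smooth potential on $\mathbb R^d$ satisfying (3.1) with $m\ge c$, $L\le C\log^2d$ and $\gamma\le C$ that has the following properties.*

*(i) For every $h>0$, with $\bar\pi$-probability at least $1-d^{-5}$, the leapfrog trajectory is turn-free up to time*
$$T_h=\frac{\min\{\sqrt d,\;h^{-2}\}}{(\log d)^{C}}.$$

*(ii) There is a 2-warm law $\mu_0$ such that the following holds. Let $P$ be multinomial or biased-progressive NUTS with $K_{\rm cap}\ge d$, with a step size that is either fixed or drawn independently at each transition from an arbitrary law on $(0,\infty)$. If $\|\mu_0P^n-\pi\|_{\rm TV}\le1/4$, then the expected number of gradient evaluations in the first $n$ transitions is at least*
$$\frac{d^{3/4}}{(\log d)^{C}}.$$

**Theorem 3.2 (Bounded condition number).** *There is a smooth potential on $\mathbb R^d$ satisfying (3.1) with $m\ge c$ and $L,\gamma\le C$ whose profile obeys*
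$$u(t)\ge \frac{c\,d}{\log d}\min\{t,t^{-1}\},\qquad 0<t\le \frac{c\sqrt d}{\log d}. \tag{3.2}$$
*For every $h>0$, with $\bar\pi$-probability at least $1-d^{-5}$, the exact-flow trajectory is turn-free up to time $\sqrt d/\log^3d$.*

The target of Theorem 3.1 also satisfies (3.2). Thus neither target has a profile-separated depth, for any step size, margin or horizon $S\le c\sqrt d/\log d$.

**Theorem 3.3 (Upper bound for products).** *Let $U$ be a sum of $C^2$ potentials acting on disjoint groups of at most $d_0$ coordinates, with $I\preceq\nabla^2U\preceq\kappa I$. There is $C'=C'(d_0,\kappa)$ such that, if $d\ge C'$, some $t\in(0,C'\sqrt d]$ has the following property. For every integer $l\ge1$, exact-flow NUTS in equilibrium with $h=t/(2^l-1)$ returns an orbit of duration at most $t$ with probability at least $1/3$.*

After rescaling, the target of Theorem 3.2 belongs to this class with $d_0=3$ and $\kappa\le C$.

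**Remark 3.4 (Other U-turn tests).** Part (i) of Theorem 3.1 concerns all intervals, not only dyadic ones, so additional subtree checks do not help. It also covers the test that replaces $x_b-x_a$ by $\sum_{j=a}^bv_j$. Indeed, for leapfrog,
$$2h\sum_{j=a}^bv_j=(x_{b+1}-x_a)+(x_b-x_a)+(x_a-x_{a-1}).$$
In the interior of a turn-free range, each term has positive inner product with $v_a$. The case of $v_b$ is symmetric.

**Remark 3.5 (Diagonal preconditioning).** Both NUTS and (3.1) are invariant under rotations, and every covariance matrix can be rotated to have a constant diagonal. We may therefore assume that our targets have equal marginal variances. A diagonal metric built from those variances then only rescales $h$.

**Remark 3.6 (Scope).** The lower bound concerns the U-turn rule. A small cap, chosen with knowledge of the target, can override that rule. As in Balasubramanian (2026), we do not treat divergence-based truncation. We also do not treat dense metrics. It remains open whether Theorem 3.1 holds with $\kappa=O(1)$, and whether Theorem 3.3 extends beyond products or to leapfrog.

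**Proof strategy.** We first find a strongly convex planar potential whose flow is linear in suitable coordinates, and whose position has spectral mass bounded below at a prescribed small frequency. We take a product of rescaled copies. The distribution of scales makes every frequency contribute nonnegatively to $u$, up to a small error. Slow frequencies at all dyadic scales dominate that error. Linearity of the flow lets us transfer the result to leapfrog. For step sizes well above $d^{-1/4}$, energy errors force short jumps, so many transitions are needed.

## 4 A convex oscillator with a slow mode

For $k\in[1,2]$, use polar coordinates $(r,\theta)$ on the sector $\mathcal W_k=\{r>0,\ |k\theta|<\pi/2\}$, and set
$$\phi_k(q)=r\cos k\theta,\qquad W_k(q)=\frac{|q|^2}2+\frac1{2\phi_k(q)^2}.$$
With the conjugate momenta $p_r,p_\theta$, the Hamiltonian is
$$H=\tfrac12\big(p_r^2+r^2+\ell^2/r^2\big),\qquad \ell=\big(p_\theta^2+\cos^{-2}k\theta\big)^{1/2},$$
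and $\ell$ is conserved.

### 4.1 Linearization

**Lemma 4.1.** *Let $\chi=\arg(r+\ell/r-ip_r)\in(-\pi/2,\pi/2)$ and*
$$\alpha=(r+ip_r)^2-\ell^2/r^2,\qquad \beta=(\ell\sin k\theta+ip_\theta\cos k\theta)\,e^{-ik\chi}.$$
*Then $\Psi_k=(\alpha,\beta)$ is a diffeomorphism from $\mathcal W_k\times\mathbb R^2$ onto $\mathbb C^2$, and its inverse is jointly smooth in $(k,\alpha,\beta)$. Along the flow,*
$$\dot\alpha=-2i\alpha,\qquad \dot\beta=-ik\beta .$$
*Moreover $\ell^2=1+|\beta|^2$ and $H^2=\ell^2+|\alpha|^2/4$. On $\{H\le E\}$, the derivatives of any fixed order of $W_k$, $\Psi_k$ and $\Psi_k^{-1}$ are bounded by a polynomial in $E$, uniformly in $k$.*

*Proof.* The equations of motion are
$$\dot r=p_r,\qquad \dot p_r=-r+\frac{\ell^2}{r^3},\qquad \dot\theta=\frac{p_\theta}{r^2},\qquad \dot p_\theta=-\frac{k\sin k\theta}{r^2\cos^3k\theta}.$$
Put $\zeta_0=r+\ell/r-ip_r$ and $\beta_0=\ell\sin k\theta+ip_\theta\cos k\theta$. Differentiation gives
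$$\dot\alpha=-2i\alpha,\qquad \dot\zeta_0=i(1-\ell/r^2)\zeta_0,\qquad \dot\beta_0=-ik(\ell/r^2)\beta_0 .$$
Hence $\dot\chi=1-\ell/r^2$ and $\dot\beta=-ik\beta$. The two identities follow from $|\beta_0|^2=\ell^2-1$ and $\alpha=2(r^2-H)+2irp_r$.

Conversely, given $(\alpha,\beta)$, these identities determine $\ell$ and $H$. The remaining variables are recovered in turn from
$$r^2=H+\tfrac12\operatorname{Re}\alpha,\qquad p_r=\frac{\operatorname{Im}\alpha}{2r},\qquad \beta_0=\beta e^{ik\chi},\qquad \sin k\theta=\frac{\operatorname{Re}\beta_0}{\ell},\qquad p_\theta=\frac{\operatorname{Im}\beta_0}{\cos k\theta}.$$
Here $1/(2H)\le r^2\le2H$ and $\cos k\theta\ge1/\ell\ge1/H$. These bounds give smoothness and the derivative estimates. ∎

### 4.2 The slow mode

**Lemma 4.2.** *There are an integer $n_0\ge1$ and constants $\delta_0\in(0,1]$ and $c>0$ with the following property. For $k=1+\delta$ with $0\le\delta\le\delta_0$, there is a function $e_k$ supported in $\{H\le2\}$ such that*
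$$|e_k|\le1,\qquad e_k\circ\varphi_t=e^{-2in_0\delta t}e_k,\qquad \Big|\int q_1\,\bar e_k\,e^{-H}\,dq\,dv\Big|\ge c .$$

*Proof.* Let $\zeta=\bar\alpha\beta^2$, so that $\zeta\circ\varphi_t=e^{-2i\delta t}\zeta$. Consider the functions
$$e=\psi(|\alpha|,|\beta|)\,(\zeta/|\zeta|)^n,$$
where $n\ne0$ and $\psi$ is real, continuous, bounded by one, and compactly supported in $\mathcal O=\{\alpha\beta\ne0,\ H<2\}$. In the coordinates $(\alpha,\beta)$, the integral in the lemma is continuous in $k$. It therefore suffices to find $\psi$ and $n$ for which it is nonzero at $k=1$. Complex conjugation lets us take $n>0$.

The density of $e^{-H}dq\,dv$ in these coordinates is positive, continuous in $(k,\alpha,\beta)$, and invariant under the flow. For irrational $k$ it thus depends only on $(|\alpha|,|\beta|)$. By continuity, the same holds at $k=1$.

At $k=1$ the flow is $2\pi$-periodic and preserves $e$. We may therefore replace $q_1$ by its period average $\langle q_1\rangle$, which on $\mathcal O$ is a continuous function of $(|\alpha|,|\beta|,\arg\zeta)$. If all the integrals vanished, its nonconstant Fourier coefficients in $\arg\zeta$ would vanish. Then $\langle q_1\rangle$ would be a function of $(H,\ell)$ on $\mathcal O$.

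We show that this is false. The potential $W_1=\frac12(q_1^2+q_1^{-2})+\frac12q_2^2$ separates, and an orbit started at rest with $q_1=A$ has
$$q_1(t)^2=A^2\cos^2t+A^{-2}\sin^2t .$$
By Cauchy–Schwarz, $q_1(t)\,q_1(\pi/2-t)\ge1$. Hence $q_1(t)+q_1(\pi/2-t)\ge2$, strictly at $t=0$ unless $A=1$. So $\langle q_1\rangle=1$ if $A=1$, and $\langle q_1\rangle>1$ otherwise.

Fix a small $\theta\ne0$, and consider the states at rest at angle $\theta$ and at the radii $1/\cos\theta$ and $1$. Both have $\ell=1/\cos\theta$ and $H=(1+\ell^2)/2$, and both lie in $\mathcal O$. The first has $A=1$ and the second has $A=\cos\theta\ne1$. This is a contradiction. ∎

### 4.3 A globally smooth extension

**Lemma 4.3.** *For $k\in[1,2]$ and $E\ge3$ there is a smooth $\widetilde W_k:\mathbb R^2\to\mathbb R$ with*
$$\widetilde W_k(q)\ge\tfrac12|q|^2,\qquad I\preceq\nabla^2\widetilde W_k\preceq CE^2I,\qquad \|\nabla^3\widetilde W_k\|\le CE^{5/2}.$$
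*The sets $\{\widetilde W_k<E\}$ and $\{W_k<E\}$ coincide, and the two potentials agree there.*

*Proof.* The function $\phi_k$ is homogeneous of degree one, with Hessian $(1-k^2)r^{-1}\cos(k\theta)\,e_\theta e_\theta^\top\preceq0$. Its gradient depends only on $\theta$ and has norm at most $2$. Therefore
$$\phi(q)=\min_{|k\theta|\le\pi/2}\nabla\phi_k(\theta)^\top q$$
is concave and 2-Lipschitz on $\mathbb R^2$. It equals $\phi_k$ on the sector and is nonpositive outside it. Let $\bar\phi$ be its mollification at radius $1/100$, so that $|\bar\phi-\phi|\le1/50$.

Define the convex functions $G_1=1/(2\phi^2)$ on $\{\phi>1/4\}$ and $G_2=30-40\bar\phi$ on $\mathbb R^2$. Then $G_1\ge G_2+1$ on $\{\phi\ge1\}$, and $G_2\ge G_1+1$ on $\{1/4<\phi\le1/2\}$. Fix a smooth convex $\varpi$ with $\varpi(x)=|x|$ for $|x|\ge1$, and set
$$G=\begin{cases}\tfrac12\big(G_1+G_2+\varpi(G_1-G_2)\big)&\text{on }\{\phi>1/4\},\\[2pt] G_2&\text{on }\{\phi<1/2\}.\end{cases}$$
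The definitions agree on the overlap. The first expression is convex and nondecreasing in $(G_1,G_2)$, so $G$ is smooth and convex. Its derivatives of orders one to three are bounded uniformly in $k$, because $r>1/4$ on $\{\phi>1/4\}$. Finally, $G=G_1$ on $\{\phi\ge1\}$ and $G\ge1/2$ elsewhere.

The function $\widetilde W_k(q)=\frac12|q|^2+2E\,G(\sqrt{2E}\,q)$ has the stated bounds. It equals $W_k$ where $\phi\ge(2E)^{-1/2}$. Elsewhere it is at least $E$, and so is $W_k$ wherever $W_k$ is defined. ∎

We append a Gaussian coordinate and define the *block potential*
$$U_k(q)=\widetilde W_k(q_1,q_2)+\tfrac12q_3^2,\qquad q\in\mathbb R^3 .$$
It is minimized at $(1,0,0)$ and is at most $2$ on a fixed ball around that point. Its Hamiltonian satisfies $H(z)\ge|z|^2/2$. The normalizing constant is therefore between two universal constants, and
$$\mathbb E\,e^{H/2}\le C. \tag{4.1}$$
Let $u_k$ and $\nu_k$ be the profile and spectral measure of the block. By (2.3), (2.4) and Lemma 4.2, for $0<\delta\le\delta_0$ and uniformly in $E\ge3$,
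$$\nu_k([0,\infty))\le3,\qquad \int\omega^2d\nu_k=3,\qquad \nu_k(\{1\})\ge1,\qquad \nu_{1+\delta}(\{2n_0\delta\})\ge c . \tag{4.2}$$
We will need no information about the spectrum of orbits with energy above $E$.

## 5 A target with positive profile

A block with potential $U_k(\lambda x)$ evolves, in the variables $(q,v)=(\lambda x,v)$, like the unscaled block at speed $\lambda$. Its leapfrog step in these variables is $s=\lambda h$. Its diagnostics are $\lambda^{-1}$ times those of the unscaled block, so its profile is $\lambda^{-1}u_k(\lambda t)$.

### 5.1 Averaging over scales

Fix a smooth $\eta:[0,\infty)\to[0,1]$ that vanishes on $[0,1]$ and equals one on $[2,\infty)$. For $0<\sigma\le1/32$, define on $[0,1]$
$$g(\lambda)=\lambda(1-\lambda)^2\,\eta(\lambda/\sigma),\qquad \rho(\lambda)=\lambda g(\lambda)/Z,$$
where $Z\in[c,C]$ makes $\rho$ a probability density. This density is supported in $[\sigma,1]$.

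**Lemma 5.1.** *For $\tau>0$ we can write $\int_0^1g(\lambda)\sin(\lambda\tau)\,d\lambda=\mathcal K(\tau)-\mathcal R(\tau)$. Here $\mathcal K$ is continuous, positive and independent of $\sigma$, it satisfies $\mathcal K(\tau)\ge c\tau$ for $\tau\le1$, and*
$$\tau|\mathcal R(\tau)|\le C\sigma\,\Upsilon(\sigma\tau),\qquad \Upsilon(x)=\min\{x^2,x^{-1}\}.$$

*Proof.* Set
$$\mathcal K(\tau)=\int_0^1\lambda(1-\lambda)^2\sin(\lambda\tau)\,d\lambda=\frac{2(2+\cos\tau)}{\tau^4}\Big(\tau-\frac{3\sin\tau}{2+\cos\tau}\Big).$$
The last factor vanishes at zero and has derivative $(1-\cos\tau)^2/(2+\cos\tau)^2$, so it is positive. The bound for $\tau\le1$ follows from $\sin x\ge x/2$ on $[0,1]$.

The remainder is the sine transform of $f(\lambda)=\lambda(1-\lambda)^2(1-\eta(\lambda/\sigma))$. This function is supported in $[0,2\sigma]$ and satisfies $f(0)=0$, $|f|\le2\sigma$ and $|f''|\le C/\sigma$. Thus $|\mathcal R(\tau)|\le C\sigma^3\tau$. Two integrations by parts give $|\mathcal R(\tau)|\le C\tau^{-2}$. ∎

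Let $J=\lceil\log_2d\rceil$ and $k_j=1+2^{-j}\delta_0$ for $0\le j<J$. Define the scale-averaged profiles
$$\bar u_j(t)=\int\lambda^{-1}u_{k_j}(\lambda t)\rho(\lambda)\,d\lambda=\frac1Z\int\omega\,(\mathcal K-\mathcal R)(\omega t)\,\nu_{k_j}(d\omega). \tag{5.1}$$

**Lemma 5.2.** *There is a universal $\sigma\in(0,1/32]$ such that, for every $E\ge3$, some probability vector $(w_j)_{0\le j<J}$ satisfies*
$$\sum_jw_j\bar u_j(t)\ge\frac cJ\min\{t,t^{-1}\},\qquad 0<t\le2^J .$$

*Proof.* For $t\le1$, the atom at $\omega=1$ in (4.2) gives $Z\bar u_j(t)\ge\mathcal K(t)-C\sigma^3t\ge ct$ when $\sigma$ is small. This holds for every $j$.

Now let $t\in[2^j,2^{j+1}]$. At the slow frequency $\omega=2n_0\delta_02^{-j}$ of class $j$, the product $\omega t$ lies in the fixed interval $[2n_0\delta_0,4n_0\delta_0]$. In (5.1) we keep this atom and discard the other contributions of $\mathcal K$, which are nonnegative. We also use $\Upsilon(\sigma\omega t)\le4\Upsilon(\sigma\omega2^j)$. For every class $l$ this gives
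$$t\,\bar u_l(t)\ge c_1\big(\mathbf 1_{l=j}-A_{lj}\big),\qquad A_{lj}=C_1\sigma\int\Upsilon(\sigma\omega2^j)\,\nu_{k_l}(d\omega),$$
with universal constants $c_1,C_1>0$.

For every $x\ge0$ we have $\sum_{j\in\mathbb Z}\Upsilon(2^jx)\le4$. Hence the nonnegative matrix $A$ has row sums at most $12C_1\sigma$. Choose $\sigma$ so that this is at most $1/2$.

The row vector $\widetilde w=\mathbf 1^\top\sum_{n\ge0}A^n$ is then positive, has total mass at most $2J$, and solves $\widetilde w(I-A)=\mathbf 1^\top$. Normalizing it gives $t\sum_lw_l\bar u_l(t)\ge c_1/(2J)$. ∎

From now on $\sigma$ is this universal constant.

### 5.2 The potential

Choose integers $n_j\ge0$ with $\sum_jn_j=d/3$ and $|n_j-w_jd/3|\le1$. Take $n_j$ blocks of class $j$, and give them as scales the quantiles of $\rho$ at the levels $(l-\frac12)/n_j$ for $1\le l\le n_j$. Number all blocks by $i=1,\dots,d/3$, with classes $j(i)$ and scales $\lambda_i$. Our target is
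$$U(x)=\sum_{i=1}^{d/3}U_{k_{j(i)}}\big(\lambda_ix^{(i)}\big),\qquad x^{(i)}\in\mathbb R^3 . \tag{5.2}$$
Its Hessian is block diagonal. By Lemma 4.3, it satisfies (3.1) with $m=\sigma^2$, $L=CE^2$ and $\gamma\le C$. We put $B=50\log d$ and take
$$E=4B\ \text{ for Theorem 3.1},\qquad E=3\ \text{ for Theorem 3.2}.$$

For a function $F$ on $[\sigma,1]$, let $\|F\|_{BV}$ be its supremum norm plus its total variation. In class $j$, each of $n_j$ consecutive intervals of $\rho$-mass $1/n_j$ contains one scale. Summing oscillations over these intervals gives
$$\Big|\sum_iF_{j(i)}(\lambda_i)-\frac d3\sum_jw_j\int F_j\,\rho\,d\lambda\Big|\le J\max_j\|F_j\|_{BV}. \tag{5.3}$$

**Proposition 5.3.** *For every $E\ge3$, the profile of (5.2) satisfies*
$$\Big|u(t)-\frac d3\sum_jw_j\bar u_j(t)\Big|\le CJt\qquad(t>0), \tag{5.4}$$
*and (3.2) holds.*

*Proof.* By (4.2), $|u_k'|\le3$ and $u_k(0)=0$. Hence $F_j(\lambda)=\lambda^{-1}u_{k_j}(\lambda t)$ has $\|F_j\|_{BV}\le Ct$, and (5.3) gives (5.4). For $t\le c\sqrt d/J$, this error is at most half of the lower bound supplied by Lemma 5.2. ∎

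## 6 Long-time leapfrog estimates

In this section $E=4B$. At time $t$, the phase error of leapfrog is of order $h^2t$. For $t\gg1/h$, this exceeds the signal, which is about $1/t$ per block. We show that averaging over scales reduces the error in the mean diagnostic to order $h^2$.

### 6.1 One block

Here $H$, $\varphi_t$ and $\Phi_s$ refer to one unscaled block, and $F$ is its Hamiltonian vector field.

**Lemma 6.1.** *Let $\Lambda=(\log d)^{C_2}$ for a sufficiently large universal $C_2$. Suppose that $0<s\le1/\Lambda$, $|n|s^3\le1/\Lambda$ and $H(z)\le2B$. Then $z_n=\Phi_s^nz$ satisfies*
$$|H(z_n)-H(z)|\le1,\qquad H(z_n)-H(z)=O^*(s^2). \tag{6.1}$$
*If also $n\ge0$, then*
$$z_n-\varphi_{ns}z=O^*(ns^3),\qquad \partial_sz_n-nF(z_n)=O^*(ns^2). \tag{6.2}$$

*Proof.* Let $\Omega=\{H\le3B\}$. On $\{H<E\}$, the map $\Psi=(\alpha,\beta,q_3+iv_3)$ conjugates the flow to a linear unitary group $e^{tA}$. There, the derivatives of fixed order of $U_k$, $\Psi$ and $\Psi^{-1}$ are $O^*(1)$ by Lemma 4.1. The image $\Psi(\Omega)$ is convex, because $H$ is a convex function of these coordinates. For large $C_2$, a single step from $\Omega$ stays inside $\{H<E\}$.

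Let $\widetilde F=F+O^*(s^2)$ be the vector field of the modified Hamiltonian
$$\widetilde H=H+s^2\Big(\tfrac1{12}v^\top\nabla^2U_k\,v-\tfrac1{24}|\nabla U_k|^2\Big).$$
The Taylor expansions in $s$ of $\Phi_s$ and of the time-$s$ flow of $\widetilde F$ agree through order four. Those of $\Phi_s$ and $\varphi_s$ agree through order two (Hairer, Lubich and Wanner, 2006, Chapter IX). The remainders involve only finitely many derivatives of $U_k$, so in $C^1(\Omega)$ they are $O^*(s^5)$ and $O^*(s^3)$ respectively. A flow preserves its own Hamiltonian and its own vector field. Therefore, on $\Omega$,
$$\widetilde H\circ\Phi_s-\widetilde H=O^*(s^5),\qquad D\Phi_s\,\widetilde F-\widetilde F\circ\Phi_s=O^*(s^5),\qquad \partial_s\Phi_s-\widetilde F\circ\Phi_s=O^*(s^2). \tag{6.3}$$

While the iterates remain in $\Omega$, the first identity gives $H(z_n)-H(z)=O^*(s^2+ns^5)=O^*(s^2)$. This is at most one for large $C_2$. By induction the iterates do remain in $\Omega$, which proves (6.1) for $n\ge0$. Negative $n$ follows from reversibility.

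Next, $\Psi\Phi_s\Psi^{-1}=e^{sA}+O^*(s^3)$ in $C^1(\Psi(\Omega))$. Since $e^{sA}$ is an isometry, the errors add, and this gives the first bound in (6.2). The same estimate shows that every product $D\Phi_s(z_{n-1})\cdots D\Phi_s(z_j)$ has norm
$$O^*(1)\exp\big(O^*(ns^3)\big)=O^*(1).$$

Finally, let $\epsilon_n=\partial_sz_n-n\widetilde F(z_n)$. The chain rule and (6.3) give
$$\epsilon_{n+1}=D\Phi_s(z_n)\,\epsilon_n+O^*(ns^5+s^2),\qquad \epsilon_0=0 .$$
Hence $\epsilon_n=O^*(n^2s^5+ns^2)=O^*(ns^2)$. Replacing $\widetilde F$ by $F$ costs another $O^*(ns^2)$. ∎

### 6.2 Mean diagnostics

Each diagnostic of (5.2) is a sum of independent block contributions. Let $\widehat D^\pm_{a,b}$ be the sum obtained by deleting the blocks whose initial energy exceeds $B$.

**Proposition 6.2.** *Let $h\le1/\Lambda$, let $a<b$ satisfy $|a|,|b|\le h^{-3}/(2\Lambda)$, and put $t=(b-a)h$. Then*
$$\mathbb E_{\bar\pi}\widehat D^\pm_{a,b}=u(t)+O^*(dh^2+1+t).$$

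*Proof.* Fix a block class $j$ and a scale $\lambda\in[\sigma,1]$. Put $s=\lambda h$, $n=b-a$ and $\mathcal G=\{H\le B\}$. For the unscaled block, regard $f=v_n^\top(q_n-q_0)$ as a function of the initial point. By (6.1), $|f|\le CB$ on $\{H\le2B\}$.

*Step 1: moving the interval to the origin.* The two block diagnostics of $[a:b]$ equal $f\circ\Theta$, with $\Theta=\Phi_s^a$ and $\Theta=\mathsf S\Phi_s^b$. Both maps preserve volume, and they and their inverses obey (6.1). In particular, $\Theta\mathcal G$ lies between $\{H\le B-1\}$ and $\{H\le B+1\}$. A change of variables and (4.1) give
$$\mathbb E[\mathbf 1_{\mathcal G}\,f\circ\Theta]=\mathsf m_j(\lambda)+O^*(h^2+d^{-25}),\qquad \mathsf m_j(\lambda):=\mathbb E[\mathbf 1_{\mathcal G}f].$$

*Step 2: integration by parts in the scale.* Let $(Q_\tau,V_\tau)$ be the exact block trajectory from the same initial point. Set
$$\mathsf m_j^0(\lambda)=\mathbb E\big[\mathbf 1_{\mathcal G}V_{\lambda t}^\top(Q_{\lambda t}-Q_0)\big],\qquad \Delta(\lambda)=\mathbb E\big[\mathbf 1_{\mathcal G}\big(|q_n-q_0|^2-|Q_{\lambda t}-Q_0|^2\big)\big].$$
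An exact block diagnostic is at most $4H$ in absolute value. So (4.1) gives $\mathsf m^0_j(\lambda)=u_{k_j}(\lambda t)+O(d^{-10})$.

By (6.2), we have $q_n-Q_{\lambda t}=O^*(th^2)$ and $\partial_\lambda q_n=tv_n+O^*(th^2)$. Consequently
$$\Delta=O^*(th^2),\qquad \Delta'=2t\,(\mathsf m_j-\mathsf m_j^0)+O^*(th^2).$$
Since $g(\sigma)=g(1)=0$,
$$\int g\,(\mathsf m_j-\mathsf m_j^0)\,d\lambda=-\frac1{2t}\int g'\Delta\,d\lambda+O^*(h^2)=O^*(h^2).$$
As $\rho/\lambda=g/Z$, this says that $\int\lambda^{-1}\mathsf m_j\,\rho\,d\lambda=\bar u_j(t)+O^*(h^2+d^{-10})$.

*Step 3: summing over blocks.* By (6.2), $\partial_\lambda z_n=O^*(t)$. Hence $\|\mathsf m_j/\lambda\|_{BV}=O^*(1+t)$. Apply (5.3) and then (5.4). ∎

### 6.3 The Gaussian coordinates

On $(q_3,v_3)$, leapfrog is linear for every $s>0$. Its $j$th power is
$$M_s^j=\begin{pmatrix}\mathsf c_j&s\,\mathsf s_j\\-s(1-s^2/4)\,\mathsf s_j&\mathsf c_j\end{pmatrix},\qquad \mathsf c_j=\cos j\vartheta,\qquad \mathsf s_j=\frac{\sin j\vartheta}{\sin\vartheta}, \tag{6.4}$$
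where $\vartheta=\vartheta(s)=2\arcsin(s/2)$ for $s<2$. For $s\ge2$, the same Chebyshev polynomials are evaluated at $1-s^2/2\le-1$. In that case $|\mathsf s_j|\ge1$ for $j\ne0$.

## 7 Turn-free trajectories

*Proof of Theorem 3.1(i) and Theorem 3.2.* The bound (3.2) is Proposition 5.3. We treat the two remaining claims together.

For the exact flow, let $T=\sqrt d/\log^3d$. For leapfrog, let $T=T_h$ with a large exponent $C_3$. If $T<h$ there is nothing to prove. Otherwise, in the leapfrog case, $h^3\le(\log d)^{-C_3}$. So for large $C_3$, Lemma 6.1 and Proposition 6.2 apply to all indices in $[-T/h,T/h]$.

*A priori bounds.* By (4.1), with probability at least $1-Cd^{-24}$ all blocks have initial energy at most $B$. Work on this event, on which $D^\pm=\widehat D^\pm$. Block energies stay below $B+1$ up to time $T$. Hence there is $\Gamma=O^*(1)$ such that, along the trajectory,
$$|x|,\ |v|,\ |\nabla U(x)|\le\Gamma\sqrt d .$$
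Positions and velocities thus change at rate $O^*(\sqrt d)$ per unit time. Integrating the equations of motion twice, or summing the leapfrog recursion twice, gives for $t=(b-a)h$
$$|x_b-x_a-tv_a|\le\tfrac12\Gamma\sqrt d\,t^2,\qquad |x_b-x_a-tv_b|\le\tfrac12\Gamma\sqrt d\,t^2 . \tag{7.1}$$

Let $\mathcal N$ be the set of multiples of $\lceil d^{-2}/h\rceil$ in $[-T/h,T/h]$. It has at most $3d^3$ elements, and every index in this range is within time $d^{-2}$ of one of them.

*Short intervals.* For each $a$, the $d/3$ Gaussian components of $v_a$ are independent centered normal variables under $\bar\pi$. Their variances are at least $3/4$, by (6.4) for leapfrog and by stationarity for the exact flow. So $|v_a|\ge\sqrt d/3$ for all $a\in\mathcal N$, except with probability $3d^3e^{-cd}$. It follows that $|v_a|\ge\sqrt d/4$ for every index in range. By (7.1), both diagnostics are positive whenever $0<t\le t_0:=1/(4\Gamma)$.

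*Long intervals.* Under $\bar\pi$, each $\widehat D^\pm_{a,b}$ is a sum of $d/3$ independent terms bounded by $CB$. Hoeffding's inequality and a union bound show that, except with probability $d^{-10}$,
$$\big|\widehat D^\pm_{a,b}-\mathbb E\widehat D^\pm_{a,b}\big|\le C\sqrt d\,\log^{3/2}d\qquad\text{for all }a<b\text{ in }\mathcal N .$$
For leapfrog, the means are given by Proposition 6.2. For the exact flow, they equal $u(t)+O(1)$ by stationarity and (4.1). Moving the endpoints to $\mathcal N$ changes both the diagnostic and $u(t)$ by $O^*(1/d)$. Therefore, for all pairs in range with $t\ge t_0$,
$$|D^\pm_{a,b}-u(t)|\le\begin{cases}C\sqrt d\,\log^{3/2}d&\text{for the exact flow},\\ O^*(\sqrt d+dh^2)&\text{for leapfrog}.\end{cases}$$

Since $t\le2T$, the bound (3.2) gives
$$u(t)\ge\frac{c\,d}{\log d}\min\Big\{t_0,\frac1{2T}\Big\}.$$
For the exact flow this is at least $c\sqrt d\log^2d$, which exceeds the error. For leapfrog, we have
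$$\sqrt d+dh^2\le\frac{2d}{T(\log d)^{C_3}}\qquad\text{and}\qquad h^2\le(\log d)^{-2C_3/3}.$$
Neither $t_0$ nor the $O^*$ constants depend on $C_3$, so $u(t)$ exceeds the error when $C_3$ is large.

All diagnostics in range are thus positive, outside an event of probability at most $d^{-5}$. ∎

## 8 Gradient work for every step size

For $h\le d^{-1/4}$, the bound (2.2) already shows that a single transition is too expensive. Larger steps make orbits cheaper, but energy errors then shorten the jumps.

**Lemma 8.1.** *For the target (5.2), every $h>0$ and $1\le|j|\le d^{9/10}$,*
$$\mathbb E_{\bar\pi}\,p_j\le\exp\big(-c\,d\,\min\{1,h^4\}\min\{1,j^2h^2\}\big).$$

*Proof.* By (2.1), it suffices to bound $\mathbb E\,e^{(H_0-H_j)/2}$. This expectation factors over the planar and Gaussian parts of the blocks. Each factor is at most one, by Jensen's inequality and volume preservation.

For a Gaussian coordinate with $s=\lambda_ih$, Gaussian integration and (6.4) show that the factor equals
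$$\det\Big(\tfrac12\big(I+(M_s^j)^\top M_s^j\big)\Big)^{-1/2}=\Big(1+\frac{s^6\,\mathsf s_j^2}{64}\Big)^{-1/2}.$$

Suppose first that $h>8$. By (5.3), at least $cd$ blocks have $\lambda_i\ge1/4$. For these $s\ge2$, and the factor is at most $2^{-1/2}$.

Now suppose that $h\le8$, and use the blocks with $\lambda_i\in[1/16,1/8]$. For these $h/16\le s\le1$ and $\sin\vartheta\le s$, so the factor is at most $\exp(-ch^4\sin^2j\vartheta(s))$. Let
$$F(\lambda)=\mathbf 1_{[1/16,\,1/8]}(\lambda)\,\sin^2\big(j\vartheta(\lambda h)\big).$$
On this interval $\rho\ge c$, and $1\le\vartheta'\le2$ on $[0,1]$. Hence
$$\int F\rho\,d\lambda\ge c\min\{1,j^2h^2\},\qquad \|F\|_{BV}\le Cd^{9/10}\min\{1,j^2h^2\}.$$
Now (5.3) gives $\sum_iF(\lambda_i)\ge cd\min\{1,j^2h^2\}$. ∎

*Proof of Theorem 3.1(ii).* Let $y$ be the coordinate $q_3$ of the first block, which is standard normal under $\pi$. Put $f=\max\{-1,\min\{1,y\}\}$. For one stationary transition $X_0\to X_1$ with step size $h$, define
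$$N_h=\mathbb E|I|,\qquad \mathcal D_h=\mathbb E\big(f(X_1)-f(X_0)\big)^2 .$$
We claim that, uniformly in $h>0$,
$$\mathcal D_h=O^*(d^{-3/4})\,N_h . \tag{8.1}$$

Part (i) and (2.2) give $N_h\ge\frac13\min\{d,T_h/h\}$. If $h\le d^{-1/4}\log d$, then $N_h\ge d^{3/4}/(\log d)^C$, and (8.1) follows from $\mathcal D_h\le4$.

Let $h>d^{-1/4}\log d$. Then $N_h\ge h^{-3}/(\log d)^C$. Set
$$t_*=\frac{\log d}{h^2\sqrt d}\le\frac1{\log d},$$
and split according to the selected index $j\ne0$.

- If $|j|h<t_*$, then $h<1$. By (6.4), $y$ moves by at most $Ct_*(|y|+|v_y|)$, where $v_y$ is its initial velocity. This case contributes at most $Ct_*^2$.
- If $|j|h\ge t_*$ and $|j|\le d^{9/10}$, Lemma 8.1 bounds the probability of each index by $e^{-c\log^2d}$. This case contributes at most $d^{-1}$.
- If $|j|>d^{9/10}$, then $|I|>d^{9/10}$. By Markov's inequality, this case contributes at most $4N_hd^{-9/10}$.

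Since
$$t_*^2=\frac{\log^2d}{dh}\,h^{-3}=O^*(d^{-3/4})\,N_h$$
and $N_h\ge1$, the claim follows.

Integrating (8.1) against the law of the step size gives $\mathcal D=O^*(d^{-3/4})N$ for the corresponding quantities of the reversible kernel $P$.

Take $\mu_0=\pi(\cdot\mid y>0)$, and suppose that $\|\mu_0P^n-\pi\|_{\rm TV}\le1/4$. Then
$$\mu_0P^n(y<-0.1)\ge\pi(y<-0.1)-\tfrac14\ge\tfrac15 .$$
For the stationary chain, this implies $\mathbb E(f(X_n)-f(X_0))^2\ge10^{-3}$. On the other hand, $1-x^n\le n(1-x)$ on $[-1,1]$, so the spectral theorem gives
$$\mathbb E\big(f(X_n)-f(X_0)\big)^2=2\langle f,(I-P^n)f\rangle_\pi\le n\mathcal D .$$
Therefore $nN\ge10^{-3}N/\mathcal D\ge d^{3/4}/(\log d)^C$.

Finally, the reflection $y\mapsto-y$ preserves $U$ and commutes with the algorithm, and $\pi$ is the average of $\mu_0$ and its reflection. So every transition of the chain started from $\mu_0$ has expected orbit size exactly $N$. The expected number of gradient evaluations is at least $nN/2$. ∎

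## 9 The upper bound for product targets

*Proof of Theorem 3.3.* In this proof, constants may depend on $d_0$ and $\kappa$. Normalize each block potential to have minimum zero at the origin. In equilibrium, write
$$D_t=V_t^\top(X_t-X_0)=\sum_iD_{t,i},\qquad \varsigma(t)^2=\operatorname{Var}D_t .$$
The summands are independent. Each is bounded by four times its block energy, so $\mathbb E|D_{t,i}|^3\le C$.

*A variance bound.* Fix one block, drop its index, and let $\epsilon=1/(100\kappa)$. By stationarity, the event $\{|X_t|\le\epsilon,\ 1\le|V_t|\le2\}$ has probability at least $c$. On it the energy is at most $3$, so $|X|,|V|\le3$ at all times. During $[t,t+\epsilon]$ we then have $|\nabla U(X)|\le4\kappa\epsilon=0.04$ and $|V|\ge0.99$. Thus, on that time interval,
$$\dot D=|V|^2-\nabla U(X)^\top(X-X_0)\ge\tfrac12 .$$
It follows that $D_{t+\epsilon}-D_t\ge\epsilon/2$ on this event. So $\mathbb ED_\tau^2\ge c_1$ for one of the two times $\tau\in\{t,t+\epsilon\}$.

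If $|\mathbb ED_\tau|\le\sqrt{c_1}/2$, then $\operatorname{Var}D_\tau\ge3c_1/4$. Otherwise, note that $|D_\tau|\le\sqrt{c_1}/4$ whenever $(X_\tau,V_\tau)$ lies in a small fixed ball around the origin. This has probability at least $c$, so again $\operatorname{Var}D_\tau\ge c$.

Summing over the at least $d/d_0$ blocks gives $\varsigma(t)^2+\varsigma(t+\epsilon)^2\ge cd$. Hence
$$\int_0^T\varsigma(t)\,dt\ge cT\sqrt d\qquad(T\ge1). \tag{9.1}$$

*Comparison with the mean.* Suppose that $\mathbb P(D_t<0)<1/3$ for all $t\le T$, where $T\ge1$. The Berry–Esseen theorem approximates $\mathbb P(D_t<0)$ by its normal value with error at most $Cd/\varsigma(t)^3$. So if $\varsigma(t)\ge C_1d^{1/3}$ with $C_1$ large, then $u(t)\ge\varsigma(t)/4$. Otherwise, Chebyshev's inequality gives $u(t)\ge-2\varsigma(t)$. In both cases
$$u(t)\ge\varsigma(t)/4-3C_1d^{1/3}.$$
Integrating and using (9.1) and (2.3), we obtain
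$$2d\ \ge\ \tfrac12\,\mathbb E|X_T-X_0|^2=\int_0^Tu(t)\,dt\ \ge\ T\big(c\sqrt d-3C_1d^{1/3}\big).$$
For large $d$, this forces $T\le C\sqrt d$. Hence $\mathbb P(D_t<0)\ge1/3$ for some $t\in(0,C'\sqrt d]$.

Let $h=t/(2^l-1)$. The first $l$ coin tosses determine an interval of $2^l$ indices and duration $t$, independently of the phase point. By stationarity, its right diagnostic has the law of $D_t$. When that diagnostic is negative, the orbit cannot grow beyond this interval. ∎
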